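\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{A monomial basis for homogeneous deformations of toric pairs}
\author{Claude}
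\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Petracci's theorem that the Altmann--Mavlyutov construction deforms an affine toric variety together with its toric boundary. Both flatness and the central fibre are read off from one monomial basis. The proof shows that the family is flat over the whole parameter space, and it yields the projective case for every ample torus-invariant $\QQ$-divisor.
\end{abstract}

\maketitle

\section{Introduction}

A toric variety $X$ and its toric boundary $\partial X$ form a log Calabi--Yau pair, and deforming $(X,\partial X)$ is a natural way to reach pairs that are no longer toric. Explicit deformations of this kind are used, for instance, to smooth toric Fano $3$-folds \cite{chp}. They go back to Altmann \cite{altmann95, altmann00}, who obtained deformations of affine toric varieties from Minkowski decompositions of polyhedra. Mavlyutov \cite{mavlyutov} generalised these deformations and described them by trinomials in Cox coordinates. Petracci \cite{petracci} then proved that the boundary deforms along with the variety.

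The purpose of this note is to give a simpler proof of the main theorem of \cite{petracci}, with the same hypotheses and a stronger conclusion. Apart from the basic dictionary of toric geometry, the proof needs only two elementary lemmas, which we prove in full.

\subsection{Minkowski decompositions and deformations of affine toric pairs}

Let $X = \Spec \CC[\sigma^\vee \cap M]$ be an affine toric variety without torus factors. The input of the construction is a \emph{$\partial$-deformation datum}: a polyhedron $Q \subseteq \sigma$, a decomposition $Q = Q_0 + \cdots + Q_k$ and a character $w$, subject to the conditions of Definition~\ref{def:datum}. The output is a larger affine toric variety $\tilde X$, together with $k$ trinomials and one monomial in its Cox coordinates, of the shape
\[
f_i = y_i - y_0 - t_i\, y_0 x^{\tilde w} \quad (1 \leq i \leq k) \qquad \text{and} \qquad z .
\]
The trinomials define a subscheme $\cX \subseteq \tilde X \times \AA^k$, and $z$ cuts out a subscheme $\cB \subseteq \cX$.

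\begin{theorem} \label{thm:intro_affine}
For every $\partial$-deformation datum, $\cX$ and $\cB$ are flat over $\AA^k$, and the fibre of $\cB \into \cX$ over the origin is $\partial X \into X$. In particular they induce a formal deformation of $(X, \partial X)$ over $\CC[\![t_1, \dots, t_k]\!]$. (The full statement is Theorem~\ref{thm:affine}.)
\end{theorem}

The assertion about the formal deformation is \cite[Theorems~1.1 and~4.1]{petracci}. Whether $\cX \to \AA^k$ is itself flat is left open in \cite[Remark~3.6]{petracci}, and Theorem~\ref{thm:intro_affine} answers this for $\partial$-deformation data.

The proof in \cite{petracci}, which builds on \cite{mavlyutov}, has five steps. It shows that $X \to \tilde X$ is a closed embedding. It computes the ideal of $X$ by a double inclusion, and then the ideal of $\partial X$ by another. It proves that the equations form a regular sequence, using \cite{fischer_shapiro} or a flat base change. Finally it applies a flatness criterion over artinian rings.

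We replace all five steps by a single basis. Call a monomial \emph{standard} if none of $y_1, \dots, y_k$ divides it. The key observation is that the perturbing monomial $y_0 x^{\tilde w}$ is standard. This allows us to treat $y_i$ as the leading term of $f_i$, so the standard monomials of degree zero form a basis of $\cO(\cX)$ over $\CC[t_1, \dots, t_k]$. There is exactly one of them for each lattice point of $\sigma^\vee$, and it is divisible by $z$ exactly when that point is interior. Flatness and the central fibre follow at once.

The ingredients have precedents. The closest is a lemma of Altmann \cite[(3.6)]{altmann00}, who proves flatness of his families by expanding elements of a semigroup algebra in powers of binomials, with coefficients that are standard in the same sense. Our Lemma~\ref{lem:division} is an expansion of this type, and it is also a special case of Buchberger's criterion for coprime leading monomials \cite[Chapter~2]{clo}. Filip \cite[\S2]{filip} uses standard monomials to prove that his universal equivariant families of the pairs $(X, V(\chi^m))$ are flat; he works with a Gr\"obner basis of the toric ideal of $X$. The lift $u \mapsto \tilde u$ used below comes from \cite[\S2]{mavlyutov}, and our checks that the construction is well defined are condensed from \cite[\S3]{petracci}. A different approach, through polyhedral divisors, is due to Ilten and Vollmert \cite{ilten_vollmert}. What we add is the observation above, which lets the expansion be applied directly to the deformed equations in the Cox ring, and the use of the same basis for the boundary.

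\subsection{Deformations of projective toric pairs}

As in \cite{petracci}, one can apply the affine theorem to the cone over a polarised toric variety and then take $\Proj$. Since the affine family is now known to be flat, no further argument for flatness is needed.

\begin{theorem} \label{thm:intro_projective}
Let $X$ be a projective toric variety with an ample torus-invariant $\QQ$-Cartier $\QQ$-divisor $D$. A $\partial$-deformation datum for the cone over $(X,D)$, whose character has degree zero, gives a flat projective family of pairs over $\AA^k$ with central fibre $(X, \partial X)$. (The full statement is Theorem~\ref{thm:projective}.)
\end{theorem}

This contains \cite[Theorems~1.2 and~6.1]{petracci}, where $D$ is a $\ZZ$-divisor and flatness is obtained near the origin. We do not revisit the application to mutations given there.

\subsection{Outline of the article}

Section~\ref{sec:preliminaries} recalls Cox coordinates and polarised toric varieties. Theorem~\ref{thm:intro_affine} is proved in \S\ref{sec:affine} and Theorem~\ref{thm:intro_projective} in \S\ref{sec:projective}.

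\subsection{Notation and conventions}

We write $\CC$ for an algebraically closed field, and $0 \in \NN$. The dual of a lattice $N$ is $M$, and likewise for $\tilde N$, $N_0$ and $\tilde N_0$. Rays are identified with their primitive generators, and $\sigma(1)$ is the set of rays of $\sigma$. Polyhedra may be unbounded, and a \emph{lattice polyhedron} is a rational polyhedron whose vertices are lattice points. A \emph{monomial} has non-negative exponents, whereas a \emph{Laurent monomial} has arbitrary ones.

\section{Preliminaries on toric geometry} \label{sec:preliminaries}

\subsection{Cox coordinates} \label{sec:cox}

The following facts can be found in \cite{cox} and \cite[\S\S5.2--5.3]{cls}. Let $X$ be the toric variety of a fan $\Sigma$ whose rays span $N_\RR$. Its Cox ring $S = \CC[x_\rho \mid \rho \in \Sigma(1)]$ is graded by $\Cl(X) = \ZZ^{\Sigma(1)}/M$. The Laurent monomials of degree zero are the
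\[
x^u := \prod_{\rho \in \Sigma(1)} x_\rho^{\langle u, \rho \rangle}, \qquad u \in M .
\]
Let $A$ be a $\CC$-algebra, placed in degree zero, and put $S_A = A \otimes_\CC S$. A homogeneous ideal $J \subseteq S_A$ defines a closed subscheme of $X \times \Spec A$. To get its coordinate ring on the chart of a cone of $\Sigma$, one inverts in $S_A/J$ the variables whose rays are outside that cone and takes the part of degree zero. The toric boundary is defined by $\prod_\rho x_\rho$.

Suppose that $X$ is affine, given by a full dimensional strongly convex cone $\sigma$. Then $x^u$ is a monomial if and only if $u \in \sigma^\vee$, and $\chi^u \mapsto x^u$ identifies $\CC[\sigma^\vee \cap M]$ with $S_0$. The subscheme defined by $J$ is $\Spec\, (S_A/J)_0$. The ideal of $\partial X$ is spanned by the $\chi^u$ with $u \in \interior(\sigma^\vee) \cap M$.

\subsection{Polarised projective toric varieties} \label{sec:polarised}

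This subsection is used only in \S\ref{sec:projective}. Let $X$ be a projective toric variety of positive dimension with fan $\Sigma$, and let $D = \sum d_\rho D_\rho$ be an ample $\QQ$-Cartier $\QQ$-divisor. In the lattice $N_0 = N \oplus \ZZ e_0$ consider
\[
\tau = \cone( \rho + d_\rho e_0 \mid \rho \in \Sigma(1) ),
\]
which is dual to the cone over the polytope of $D$. It is strongly convex, it contains $e_0$ in its interior, and its proper faces project bijectively to the cones of $\Sigma$. Every rational polyhedral cone with the first two properties arises in this way. This is the usual correspondence between ample divisors and polytopes \cite[\S\S6.1--6.2]{cls}.

Let $C = \Spec \CC[\tau^\vee \cap M_0]$, and grade its coordinate ring by pairing with $e_0$. If $D$ is a $\ZZ$-divisor, the vectors $\rho + d_\rho e_0$ are primitive. Then $X$ and $C$ have the same Cox ring $S$, and $\Cl(C) = \Cl(X)/\ZZ[D]$.

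\begin{lemma} \label{lem:proj}
Suppose that $D$ is a $\ZZ$-divisor, and let $J \subseteq S_A$ be a $\Cl(X)$-homogeneous ideal. Let $B$ be the coordinate ring of the subscheme of $C \times \Spec A$ defined by $J$. Then the subscheme of $X \times \Spec A$ defined by $J$ is $\Proj B$.
\end{lemma}

\begin{proof}
We have $B = \bigoplus_{j \geq 0} (S_A/J)_{j[D]}$. Let $g$ run through the rays of $\tau^\vee$. Every monomial of positive degree in $B$ has a power that is a product of the $x^g$, so the open sets $\{x^g \neq 0\}$ cover $\Proj B$. The variables occurring in $x^g$ are those whose rays are outside the facet $\tau \cap g^\perp$. Hence the degree zero part of $B[1/x^g]$ is the ring that \S\ref{sec:cox} attaches to the corresponding maximal cone of $\Sigma$. These identifications agree on overlaps, since they all take place in localisations of $S_A/J$.
\end{proof}

\section{Deformations of affine toric pairs} \label{sec:affine}

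Fix a full dimensional strongly convex rational polyhedral cone $\sigma \subseteq N_\RR$, and let $X = \Spec \CC[\sigma^\vee \cap M]$.

\begin{definition}[{\cite[Definition~3.1]{petracci}}] \label{def:datum}
A \emph{$\partial$-deformation datum} for $(N, \sigma)$ consists of non-empty rational polyhedra $Q, Q_0, \dots, Q_k \subseteq N_\RR$ and a character $w \in M$ such that
\begin{enumerate}
\item[(i)] $Q \subseteq \sigma$;
\item[(ii)] $0 \notin Q$;
\item[(iii)] $Q = Q_0 + \cdots + Q_k$;
\item[(iv)] $Q_i$ is a lattice polyhedron for $i \geq 1$;
\item[(v)] $w \geq -1$ on $Q$;
\item[(vi)] the vertices of $\sigma \cap \{ w = -1 \}$ lie in $\RR_{>0} \cdot Q$.
\end{enumerate}
\end{definition}

The further condition (iv') listed in \cite{petracci} is a consequence of (iv). We assume $k \geq 1$, since for $k = 0$ there is nothing to prove. By (i) and (iii), each $Q_i$ lies in a translate of $\sigma$. So it is the sum of the convex hull of its vertices and a recession cone contained in $\sigma$.

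\begin{notation} \label{not:tilde}
In $\tilde N = N \oplus \ZZ e_1 \oplus \cdots \oplus \ZZ e_k$ put
\[
\tilde Q_0 = Q_0 - e_1 - \cdots - e_k, \qquad \tilde Q_i = Q_i + e_i \quad (i \geq 1), \qquad \tilde\sigma = \cone(\sigma, \tilde Q_0, \dots, \tilde Q_k).
\]
Note that $\tilde Q_0 + \cdots + \tilde Q_k = Q$. If $u \in M$ is bounded below on $Q$, for instance if $u \in \sigma^\vee$ or $u = w$, then it attains a minimum on each $Q_i$ at a vertex. We set
\[
\tilde u = u - \sum_{i=1}^k \Big( \min_{Q_i} u \Big)\, e_i^*,
\]
which lies in $\tilde M$ by (iv). From the definition and (iii) we get
\begin{equation} \label{eq:lift}
\tilde u|_N = u, \qquad \min_{\tilde Q_i} \tilde u = 0 \quad (i \geq 1), \qquad \min_{\tilde Q_0} \tilde u = \min_Q u .
\end{equation}
\end{notation}

The cone $\tilde\sigma$ is generated by $\sigma$ and the vertices of the $\tilde Q_i$, so it is rational polyhedral and full dimensional. It is also strongly convex. Indeed, if $u \in \interior(\sigma^\vee) \cap M$, then $\min_Q u > 0$ by (i) and (ii), so by \eqref{eq:lift} the form $\tilde u + \varepsilon \sum e_i^*$ is positive on all non-zero generators for small $\varepsilon > 0$.

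Let $\tilde X$ be the affine toric variety of $\tilde\sigma$ and let $S = \CC[x_\xi \mid \xi \in \tilde\sigma(1)]$ be its Cox ring. According to their components along $e_1, \dots, e_k$, the rays split as
\[
\tilde\sigma(1) = R_\sigma \sqcup R_0 \sqcup R_1 \sqcup \cdots \sqcup R_k,
\]
where those in $R_\sigma$ lie in $\sigma$ and those in $R_i$ pass through a vertex of $\tilde Q_i$. For $i \geq 1$ these vertices are primitive lattice vectors by (iv), so $R_i \subseteq \tilde Q_i$. Each $\xi \in R_0$ lies in $c_\xi \tilde Q_0$, where $c_\xi = -\langle e_i^*, \xi \rangle$ for every $i \geq 1$. For $1 \leq i \leq k$ we can therefore write
\begin{equation} \label{eq:monomials}
\begin{aligned}
y_i &:= \prod_{\langle e_i^*, \xi \rangle > 0} x_\xi^{\langle e_i^*, \xi \rangle} = \prod_{\xi \in R_i} x_\xi, \\
y_0 &:= \prod_{\langle e_i^*, \xi \rangle < 0} x_\xi^{-\langle e_i^*, \xi \rangle} = \prod_{\xi \in R_0} x_\xi^{c_\xi}, \\
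z &:= \prod_{\langle e_j^*, \xi \rangle \leq 0 \text{ for all } j} x_\xi = \prod_{\xi \in R_\sigma \cup R_0} x_\xi .
\end{aligned}
\end{equation}
Thus $y_1, \dots, y_k, z$ are squarefree and pairwise coprime, and $y_i / y_0 = x^{e_i^*}$. Finally, let $A = \CC[t_1, \dots, t_k]$ and $\AA^k = \Spec A$, and put
\begin{equation} \label{eq:trinomials}
f_i := y_i - y_0 - t_i\, y_0 x^{\tilde w} \qquad (1 \leq i \leq k).
\end{equation}
These are the trinomials of \cite[Theorem~4.1]{petracci}, and $z$ is the monomial there.

\begin{theorem} \label{thm:affine}
The $f_i$ are homogeneous elements of $S_A$. Let $\cX \subseteq \tilde X \times \AA^k$ be the subscheme they define, let $\cD \subseteq \tilde X$ be the reduced divisor defined by $z$, and let $\cB = \cX \cap (\cD \times \AA^k)$.

\smallskip

{\rm (A)} The $A$-module $\cO(\cX)$ is free with basis $\{ x^{\tilde u} \mid u \in \sigma^\vee \cap M \}$, and the ideal of $\cB$ is spanned by the $x^{\tilde u}$ with $u \in \interior(\sigma^\vee)$. Hence $\cX$ and $\cB$ are flat over $\AA^k$.

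\smallskip

{\rm (B)} The toric morphism $X \to \tilde X$ induced by $N \subseteq \tilde N$ identifies $\partial X \into X$ with the fibre of $\cB \into \cX$ over the origin.

\smallskip

Consequently the base changes of $\cB \into \cX$ to the rings $A/(t_1, \dots, t_k)^{n+1}$, for $n \in \NN$, form a formal deformation of $(X, \partial X)$ over $\CC[\![t_1, \dots, t_k]\!]$.
\end{theorem}

\begin{example}
Let $\sigma = \cone((-1,1),(1,1))$ in $\ZZ^2$, so that $X$ is the $A_1$ surface singularity. Take $Q_0 = \{ (-\frac12, \frac12) \}$, $Q_1 = \conv((0,0),(1,0))$ and $w = (a, a-2)$ with $a \in \NN$. The rays of $\tilde\sigma$ are $(1,0,1)$, $(0,0,1)$ and $(-1,1,-2)$, so $\tilde X = \AA^3$. Calling the corresponding coordinates $p$, $q$ and $s$, we find
\[
f_1 = pq - s^2 - t_1 p^a, \qquad z = s .
\]
The third monomial can have any degree, and it can share a variable with $y_1 = pq$. But it does not involve $q$, so $pq$ is the leading term of $f_1$ as a polynomial in $q$. The basis in (A) consists of the monomials not divisible by $pq$.
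\end{example}

We now prove Theorem~\ref{thm:affine}. The first lemma is pure algebra, and the second contains the convex geometry.

\begin{lemma} \label{lem:division}
Let $P$ be a polynomial ring over a commutative ring $A$, let $y_1, \dots, y_k, z$ be pairwise coprime monomials, and let $f_i = y_i - g_i$ with $g_i \in P$. Suppose that each $y_i$ contains a variable that occurs in none of $g_1, \dots, g_k$. Call a monomial \emph{standard} if it is divisible by none of $y_1, \dots, y_k$.

Then the standard monomials form an $A$-basis of $P/(f_1, \dots, f_k)$, and those divisible by $z$ span the ideal generated by $z$ in this quotient.
\end{lemma}

\begin{proof}
Choose one such variable in each $y_i$. Give the chosen variables weight $1$ and all others weight $0$, so that $y_i$ has positive weight and $g_i$ has weight $0$. Since the $y_i$ are pairwise coprime, every monomial is uniquely of the form $b\, y^a = b\, y_1^{a_1} \cdots y_k^{a_k}$ with $b$ standard and $a \in \NN^k$. We have
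\[
b f^a = b\, y^a + (\text{terms of smaller weight}),
\]
so by induction on the weight the products $b f^a = b f_1^{a_1} \cdots f_k^{a_k}$ also form an $A$-basis of $P$. Multiplication by $f_i$ raises $a_i$ by one, so the ideal $(f_1, \dots, f_k)$ is spanned by the $b f^a$ with $a \neq 0$. This proves the first claim. The second follows because $zb$ is standard whenever $b$ is.
\end{proof}

\begin{lemma} \label{lem:standard}
For the monomials \eqref{eq:monomials}, the following hold.
\begin{enumerate}
\item[(a)] $y_0 x^{\tilde w}$ is a standard monomial.
\item[(b)] The standard monomials of degree zero are the $x^{\tilde u}$ with $u \in \sigma^\vee \cap M$.
\item[(c)] For $u \in \sigma^\vee \cap M$, the monomial $z$ divides $x^{\tilde u}$ if and only if $u \in \interior(\sigma^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u \in M$ be bounded below on $Q$ and let $i \geq 1$. By \eqref{eq:lift}, the form $\tilde u - e_i^*$ takes the value $-1$ somewhere on $\tilde Q_i \subseteq \tilde\sigma$. Therefore
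\begin{equation} \label{eq:key}
y_0 x^{\tilde u} / y_i = x^{\tilde u - e_i^*} \quad \text{is not a monomial.}
\end{equation}

(a) By \eqref{eq:key} it suffices to check that the exponents of $y_0 x^{\tilde w}$ are non-negative. By \eqref{eq:lift} and (v), we have $\langle \tilde w, \xi \rangle \geq 0$ for $\xi \in R_i$ with $i \geq 1$, and $\langle \tilde w, \xi \rangle \geq -c_\xi$ for $\xi \in R_0$. Suppose that $\xi \in R_\sigma$ has $\langle w, \xi \rangle < 0$. As $\xi$ is also a ray of $\sigma$, it passes through a vertex of $\sigma \cap \{ w = -1 \}$. By (vi) it then passes through a point of $Q = \tilde Q_0 + \cdots + \tilde Q_k$. A face of $\tilde\sigma$ that contains a sum of elements of $\tilde\sigma$ contains each summand, so the ray meets $\tilde Q_1$. This contradicts $\xi \in N$.

(b) If $u \in \sigma^\vee \cap M$, then $\tilde u \in \tilde\sigma^\vee$ by \eqref{eq:lift} and (i). So $x^{\tilde u}$ is a monomial, and it is standard by \eqref{eq:key}. Conversely, let $x^v$ be a standard monomial. Then $v \in \tilde\sigma^\vee$, so $u := v|_N \in \sigma^\vee$. For $i \geq 1$ the squarefree monomial $y_i$ does not divide $x^v$, so $v$ vanishes at some point of $R_i \subseteq \tilde Q_i$. Hence
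\[
0 = \min_{\tilde Q_i} v = \min_{Q_i} u + \langle v, e_i \rangle \qquad \text{for all } i \geq 1,
\]
which says that $v = \tilde u$.

(c) If $u \in \interior(\sigma^\vee)$, then $\tilde u$ is positive on $\sigma \setminus \{0\}$, and on $\tilde Q_0$ by \eqref{eq:lift}, (i) and (ii). So $z$ divides $x^{\tilde u}$. Conversely, if $z$ divides $x^{\tilde u}$, then the face $\tilde\sigma \cap \tilde u^\perp$ is generated by elements of $R_1 \cup \dots \cup R_k$. The form $\sum e_i^*$ is positive on these and zero on $\sigma$, so the face meets $\sigma$ only at the origin. Thus $u$ is positive on $\sigma \setminus \{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Lemma~\ref{lem:standard}(a) the $f_i$ are polynomials. They are homogeneous because $f_i / y_0 = x^{e_i^*} - 1 - t_i x^{\tilde w}$.

(A) For $i \geq 1$, the monomial $y_i$ is squarefree and does not divide $y_0 x^{\tilde w}$. So one of its variables is missing from $y_0 x^{\tilde w}$, and that variable is missing from $y_0$ too. Hence Lemma~\ref{lem:division} applies to $S_A$ with $g_i = y_0 + t_i y_0 x^{\tilde w}$. Taking parts of degree zero and using Lemma~\ref{lem:standard}(b) and (c), we obtain the stated basis of $\cO(\cX)$ and the stated ideal of $\cB$. In particular $\cO(\cB)$ is free on the remaining basis elements.

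(B) The morphism $X \to \tilde X \times \{0\} \subseteq \tilde X \times \AA^k$ is given by
\[
\psi \colon A[\tilde\sigma^\vee \cap \tilde M] \to \CC[\sigma^\vee \cap M], \qquad x^v \mapsto \chi^{v|_N}, \quad t_i \mapsto 0 .
\]
The ideal of $\cX$ is spanned over $A$ by the products $m f_i$, where $m$ is a monomial such that $m y_0$ has degree zero. Writing $m y_0 = x^v$, we get
\[
m f_i = x^{v + e_i^*} - x^v - t_i x^{v + \tilde w},
\]
which $\psi$ kills. So $\psi$ induces a ring homomorphism
\[
\cO(\cX)/(t_1, \dots, t_k) \to \CC[\sigma^\vee \cap M], \qquad x^{\tilde u} \mapsto \chi^u .
\]
By (A) it takes a basis to a basis, and it takes the ideal of the fibre of $\cB$ onto the ideal of $\partial X$. This proves (B). The last assertion follows because flatness is preserved by base change.
\end{proof}

\section{Deformations of projective toric pairs} \label{sec:projective}

Let $(X,D)$ and $\tau$ be as in \S\ref{sec:polarised}, and let $(Q, Q_0, \dots, Q_k, w)$ be a $\partial$-deformation datum for $(N_0, \tau)$ with $w \in M \subseteq M_0$. Notation~\ref{not:tilde} gives a cone $\tilde\tau$ in $\tilde N_0 = \tilde N \oplus \ZZ e_0$ and a character $\tilde w \in \tilde M$.

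The vector $e_0$ is interior to $\tilde\tau$. Indeed, suppose that $v \in \tilde\tau^\vee$ vanishes at $e_0$. Then it vanishes on $\tau$, hence on $Q = \tilde Q_0 + \cdots + \tilde Q_k$, and hence on each $\tilde Q_i$, so $v = 0$. Therefore $\tilde\tau$ defines a polarised projective toric variety $(\tilde X, \tilde D)$ with fan $\tilde\Sigma$ in $\tilde N$. Define $y_i$, $y_0$, $z$ and $f_i$ by the first expressions in \eqref{eq:monomials} and by \eqref{eq:trinomials}, with $\xi$ now running through $\tilde\Sigma(1)$.

\begin{theorem} \label{thm:projective}
The $f_i$ are homogeneous polynomials in the Cox coordinates of $\tilde X$. Let $\cX \subseteq \tilde X \times \AA^k$ be defined by $(f_1, \dots, f_k)$ and let $\cB \subseteq \cX$ be defined by $(f_1, \dots, f_k, z)$. Then $\cX$ and $\cB$ are projective and flat over $\AA^k$, and the fibre of $\cB \into \cX$ over the origin is $\partial X \into X$.
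\end{theorem}

\begin{proof}
Let $\ell$ be a positive integer, and enlarge $N_0$ to $N \oplus \ZZ \frac{e_0}{\ell}$. The datum still satisfies Definition~\ref{def:datum}, because $w$ vanishes on $e_0$. The fans $\Sigma$ and $\tilde\Sigma$, the character $\tilde w$ and the equations do not change, while $D$ and $\tilde D$ are multiplied by $\ell$. So we may assume that $D$ and $\tilde D$ are $\ZZ$-divisors.

Now $\tilde X$ has the same Cox ring as the affine toric variety $\tilde C$ of $\tilde\tau$. Since $\tilde w$ and $e_1^*, \dots, e_k^*$ vanish on $e_0$, our $f_i$ and $z$ are exactly the polynomials of Theorem~\ref{thm:affine} for $(N_0, \tau)$, and they are $\Cl(\tilde X)$-homogeneous. Let $\cB' \into \cX'$ be the subschemes of $\tilde C \times \AA^k$ that they define. By Lemma~\ref{lem:proj},
\[
\cX = \Proj \cO(\cX') \qquad \text{and} \qquad \cB = \Proj \cO(\cB').
\]
By Theorem~\ref{thm:affine}, these two graded rings are free over $A$, and modulo $(t_1, \dots, t_k)$ they become the graded rings $\cO(C)$ and $\cO(\partial C)$. The $\Proj$ of a flat graded $A$-algebra is flat over $A$, and $\Proj$ commutes with base change. It remains to note that $\Proj \cO(C) = X$ and $\Proj \cO(\partial C) = \partial X$, by Lemma~\ref{lem:proj} applied to the ideals $(0)$ and $(\prod_\rho x_\rho)$ in the Cox ring of $X$.
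\end{proof}

\begin{thebibliography}{CHP24}

\bibitem[Alt95]{altmann95}
K.~Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, Tohoku Math. J. (2) \textbf{47} (1995), 151--184.

\bibitem[Alt00]{altmann00}
K.~Altmann, \emph{One-parameter families containing three-dimensional toric Gorenstein singularities}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 21--50. Numbering as in arXiv:alg-geom/9609006.

\bibitem[CHP24]{chp}
A.~Corti, P.~Hacking and A.~Petracci, \emph{Smoothing Gorenstein toric Fano 3-folds}, arXiv:2412.06500.

\bibitem[Cox95]{cox}
D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[CLO15]{clo}
D.~A.~Cox, J.~Little and D.~O'Shea, \emph{Ideals, varieties, and algorithms}, 4th ed., Springer, 2015.

\bibitem[CLS11]{cls}
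D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Fil26]{filip}
M.~Filip, \emph{Minkowski decompositions and universal equivariant deformations of toric pairs}, arXiv:2610.10230.

\bibitem[FS96]{fischer_shapiro}
K.~G.~Fischer and J.~Shapiro, \emph{Mixed matrices and binomial ideals}, J. Pure Appl. Algebra \textbf{113} (1996), 39--54.

\bibitem[IV12]{ilten_vollmert}
N.~O.~Ilten and R.~Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. \textbf{21} (2012), 531--562.

\bibitem[Mav09]{mavlyutov}
A.~R.~Mavlyutov, \emph{Deformations of toric varieties via Minkowski sum decompositions of polyhedral complexes}, arXiv:0902.0967.

\bibitem[Pet21]{petracci}
A.~Petracci, \emph{Homogeneous deformations of toric pairs}, Manuscripta Math. \textbf{166} (2021), 37--72. Numbering as in arXiv:1801.05732.

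\end{thebibliography}

\end{document}
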